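\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,enumerate}
\let\proof\relax
\let\endproof\relax
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\LC}{\mathrm{LC}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}

\title{Threshold Matching Games on General Graphs:\\The Least Core and the Nucleolus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Threshold Matching Games on General Graphs}
\institute{}

\begin{document}

\maketitle
\begin{abstract}
In a threshold cardinality matching game, the players are the vertices of a graph, and a coalition wins if it induces a matching with at least $T$ edges.
We consider the least core and the nucleolus of these games.
For every graph with $n$ vertices and $m$ edges and every threshold, we describe the least core by $O(n+m)$ explicit constraints.
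We then give a combinatorial algorithm that computes the nucleolus with $O(n(n+m)\log n)$ arithmetic operations.
This settles a conjecture of Fang et al.\ [TCS'16], whose polynomial-time algorithms for the nucleolus require that $T=1$, that the graph is bipartite, or that it has a perfect matching.
\end{abstract}

\section{Introduction}\label{sec:intro}

Cooperative games model the division of a joint reward among the agents who earn it.
In a matching game~\cite{SS71}, the agents are the vertices of a graph and work in pairs, and a coalition earns as much as the best matching it can form.
Some rewards, however, are paid only when a target is reached.
For example, a contract may be awarded to any group that can staff $T$ two-person crews, with nothing paid for fewer crews and nothing extra for more.
Aziz et al.~\cite{ABH10} introduced threshold matching games to capture such situations.
Their unweighted form, in which a coalition wins if it contains $T$ disjoint edges, is called the threshold cardinality matching game~\cite{FL16}.

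The core of such a game is empty unless some player belongs to every winning coalition.
In particular, it is empty whenever $T$ is below the matching number of the graph.
One therefore turns to the least core, which makes the worst-treated coalition as well off as possible.
The nucleolus of Schmeidler~\cite{S69} refines it to a single point by attending next to the second worst coalition, then to the third, and so on.
It is the outcome of a sequence of linear programs~\cite{MPS79}, but these programs have exponentially many constraints.

For ordinary matching games, the nucleolus is well understood~\cite{BB23}.
Solymosi and Raghavan~\cite{SR94} compute it in $O(n^4)$ time on bipartite graphs, and Bir\'o et al.~\cite{BKP12} extend this to all instances with a non-empty core.
Kern and Paulusma~\cite{KP03} treat general unweighted graphs by means of the Gallai--Edmonds decomposition.
K\"onemann et al.~\cite{KPT20} give a polynomial-time algorithm for arbitrary weights.

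Less is known once a threshold is imposed.
With arbitrary edge weights, even the least core is NP-hard to compute~\cite{ABH10}.
For the cardinality version, Fang et al.~\cite{FL16} show that a least core allocation can be found in polynomial time.
They also compute the nucleolus in polynomial time for $T=1$, for bipartite graphs, and for graphs with a perfect matching.
They conjecture that the nucleolus can be computed efficiently on general graphs as well~\cite[Section~7]{FL16}, and to our knowledge this has remained open.

We prove this conjecture, and our algorithm is combinatorial.
It consists of one maximum matching computation, $O(\log n)$ maximum flow computations, one shortest path computation and two minimum-balance computations.
It rests on three facts.
First, the least core consists of the normalized optimal solutions of a fractional vertex cover problem with some upper bounds.
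Second, the excess of every winning coalition splits into slacks of this problem, and each slack is realized by a coalition on its own.
Third, the normalizing factor may vary over the least core, but its value at the nucleolus can be determined in advance.

Section~\ref{sec:pre} collects definitions and tools.
The least core is described in Section~\ref{sec:lc}, and the nucleolus is computed in Section~\ref{sec:nuc}.
Section~\ref{sec:concl} lists some remaining questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Simple games and solution concepts}\label{sec:games}

We consider games $(V,v)$ with $v:2^V\to\{0,1\}$, where $v(V)=1$ and $v(S)=0$ for $|S|\le 1$.
A coalition $S$ is \emph{winning} if $v(S)=1$ and \emph{losing} otherwise.
We abbreviate $\sum_{u\in S}x_u$ to $x(S)$.
An \emph{imputation} is a vector $x\in\R_+^V$ with $x(V)=1$, and the \emph{excess} of $S$ at $x$ is $e(x,S)=x(S)-v(S)$.
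Thus losing coalitions have nonnegative excess and winning coalitions have nonpositive excess.
The \emph{least core value} is $\epsilon_1=\max_x\min_S e(x,S)$, where $x$ ranges over the imputations.
The \emph{least core} $\LC$ is the set of maximizers.

Let $(h_j)_{j\in J}$ be a finite family of affine functions on a convex set $P$.
The \emph{profile} of $x\in P$ is the list of the values $h_j(x)$ in non-decreasing order.
A \emph{leximin point} of the family on $P$ is a point whose profile is lexicographically largest.
Such a point exists when $P$ is non-empty and compact.
The \emph{nucleolus} $\eta$ is the leximin point of the excess functions $e(\cdot,S)$ on the set of imputations, and it is unique~\cite{S69}.
It lies in $\LC$, so it is also the leximin point of the excess functions on $\LC$.

\subsection{Tools for leximin points}\label{sec:tools}

Suppose that $h_j(x)=h_j(y)$ for all $j$ outside a non-empty set $J'\subseteq J$.
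Then
\begin{equation}\label{eq:compare}
\min_{j\in J'}h_j(x)<\min_{j\in J'}h_j(y)\quad\Longrightarrow\quad\text{$x$ has a smaller profile than $y$}.
\end{equation}
Indeed, let $c$ be the minimum on the left.
The two profiles have the same entries below $c$, and the profile of $x$ has more entries equal to $c$.

\begin{lemma}\label{lem:leximin}
Let $x$ be a leximin point of $(h_j)_{j\in J}$ on $P$, and let $y\in P$.
If $J'=\{j\mid h_j(x)\ne h_j(y)\}$ is non-empty, then $\min_{j\in J'}h_j(x)>\min_{j\in J'}h_j(y)$.
\end{lemma}

\begin{proof}
Otherwise, put $z=(x+y)/2$.
Every $j\in J'$ satisfies $h_j(z)>\min\{h_j(x),h_j(y)\}\ge\min_{i\in J'}h_i(x)$.
The remaining functions agree at $x$ and $z$.
By \eqref{eq:compare}, $z$ has a larger profile than $x$, a contradiction.
\end{proof}

Leximin points of systems with two variables per constraint can be found by network algorithms.
Consider a digraph with arc costs $c$.
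A potential $\pi$ on its nodes defines the reduced costs $c^\pi(u,w)=c(u,w)+\pi(u)-\pi(w)$.
It is \emph{minimum-balanced} if, for every non-empty proper node set $Z$, the least reduced cost of an arc leaving $Z$ equals the least reduced cost of an arc entering $Z$.

\begin{theorem}[Young et al.~\cite{YTO91}]\label{thm:yto}
In a strongly connected digraph with $n$ nodes and $m$ arcs, a minimum-balanced potential can be computed with $O(nm+n^2\log n)$ arithmetic operations.
\end{theorem}

Call a function of $q\in\R^W$ \emph{elementary} if it has the form $c\pm q_i$, $c\pm 2q_i$, or $c\pm q_i\pm q_k$ with $i\ne k$, where $c$ is a rational constant.
The next lemma combines the variable doubling of Hochbaum et al.~\cite{HMNT93} with the lexicographic characterization of balanced potentials~\cite{RSS92}.

\begin{lemma}\label{lem:two-var}
Let $\mathcal S$ and $\mathcal E$ be families of elementary functions on $\R^W$, where $\mathcal S$ contains every coordinate $q_i$.
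Suppose that
$$
P=\{q\mid s(q)\ge 0,~\forall s\in\mathcal S,\quad s(q)=0,~\forall s\in\mathcal E\}
$$
is non-empty and bounded.
Then $\mathcal S$ has a unique leximin point on $P$, and it can be computed with $O(|W|(|\mathcal S|+|\mathcal E|)+|W|^2\log|W|)$ arithmetic operations.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:two-var}.
\end{proof}

\subsection{Threshold cardinality matching games}\label{sec:tcmg}

Let $G=(V,E)$ be a simple graph with $n$ vertices, $m$ edges and matching number $\nu$.
Let $T$ be an integer with $1\le T\le\nu$.
In the \emph{threshold cardinality matching game} on $(G,T)$, a coalition $S\subseteq V$ wins if and only if $G[S]$ has a matching with $T$ edges.
We write $V(M)$ for the set of vertices covered by a matching $M$.

Let $D$ be the set of vertices missed by some maximum matching.
Let $A$ be the set of vertices outside $D$ with a neighbor in $D$, and let $C=V\setminus(D\cup A)$.
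Let $\K$ be the family of vertex sets of the components of $G[D]$.
A component $K$ is \emph{trivial} if $|K|=1$.
This decomposition can be found in $O(n(n+m))$ time by Edmonds' algorithm~\cite{GT85,LP86}.

\begin{theorem}[Gallai--Edmonds, see~\cite{LP86}]\label{thm:ge}
For every $K\in\K$ and $u\in K$, the graph $G[K\setminus\{u\}]$ has a perfect matching, and so does $G[C]$.
Some matching joins the vertices of $A$ to distinct members of $\K$.
Moreover, $2\nu=n-|\K|+|A|$.
\end{theorem}

For $T=\nu$, both solution concepts have a closed form, which we derive in Appendix~\ref{app:nu}.
From now on we assume that $T<\nu$.

\section{An explicit description of the least core}\label{sec:lc}

We begin by defining a number $\rho$, which will be the payoff that the least core guarantees to every winning coalition.
We then construct a random matching of expected size $T$ that covers no vertex with probability above $\rho$.
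Its support determines the constraints of the least core.

For $Y\subseteq\K$, let $V(Y)$ be the union of its members, and let $N(Y)$ be the set of vertices of $A$ with a neighbor in $V(Y)$.
Put
$$
a(Y)=|V(Y)|-|Y|,\qquad b(Y)=n-|V(Y)|+|N(Y)|,
$$
and define $\varphi(r)=\min_{Y\subseteq\K}\bigl(a(Y)+r\,b(Y)\bigr)$ for $r\in[0,1]$.
With $\delta_K(r)=1-(1-r)|K|$, we can also write
\begin{equation}\label{eq:deficiency}
a(Y)+r\,b(Y)=rn-\Bigl(\sum_{K\in Y}\delta_K(r)-r|N(Y)|\Bigr).
\end{equation}

The function $\varphi$ is continuous and concave, and $\varphi(0)=0$.
The matching in Theorem~\ref{thm:ge} joins $A\setminus N(Y)$ to components outside $Y$.
Hence $|Y|-|N(Y)|\le|\K|-|A|$, with equality for $Y=\K$, and so $\varphi(1)=2\nu$.
Since $0<T<\nu$, there is a unique $\rho\in(0,1)$ with $\varphi(\rho)=2T$.

Fix a set $X\subseteq\K$ of largest cardinality that attains $\varphi(\rho)$, and write $\delta_K=\delta_K(\rho)$.
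Note that $\delta_K\le\rho$, with equality exactly when $K$ is trivial.
Let
\begin{equation}\label{eq:t}
t=T-\frac{a(X)}{2}=\frac{\rho\,b(X)}{2}.
\end{equation}
All members of $\K$ have odd size, so $t$ is an integer.
If $b(X)=0$, then $V(X)=V$ and $2T=a(X)=2\nu$, which we have excluded.
Hence $t\ge1$.

An edge is \emph{inner} if both its ends lie in one member of $X$, and \emph{outer} otherwise.
A \emph{base matching} consists of $(|K|-1)/2$ inner edges in every $K\in X$ and no other edge.
It has $T-t$ edges and leaves one vertex of each $K\in X$ exposed.

\begin{lemma}\label{lem:random}
There is a random matching $\mathbf M$ of $G$ with the following properties.
\begin{enumerate}[(i)]
\item Each vertex outside $V(X)$ is covered with probability $\rho$, and each vertex in $V(X)$ with probability at most $\rho$.
\item $\mathbf M$ always contains a base matching, and it meets each $K\in X$ in an outer edge with probability at most $\delta_K$.
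\item Whenever a vertex of $N(X)$ is covered, its partner lies in $V(X)$.
\item The expected size of $\mathbf M$ is $T$.
\item For every choice of one vertex in each $K\in X$, the support of $\mathbf M$ contains a base matching that leaves these vertices exposed.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:random}.
\end{proof}

Let $H$ be the multigraph obtained from $G$ by contracting each $K\in X$ to a node and deleting the inner edges.
Its node set is $W=X\cup(V\setminus V(X))$, and its edges are the outer edges.
No edge joins two nodes of $X$.
By Theorem~\ref{thm:ge}, every matching of $H$ extends to a matching of $G$ by adding a suitable base matching.
If the node $K$ is uncovered, we may prescribe which vertex of $K$ stays exposed.

Give the nodes of $H$ the weights $\beta_K=\delta_K$ for $K\in X$ and $\beta_u=\rho$ for $u\in V\setminus V(X)$.
They are nonnegative by Lemma~\ref{lem:random}(ii).
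For $q\in\R^W$, we define three kinds of \emph{slacks}:
$$
\begin{aligned}
s_i(q)&=q_i&&\text{for every node } i\in W,\\
s_e(q)&=q_i+q_k-2&&\text{for every edge } e=ik \text{ of } H,\\
s_{K^*}(q)&=2-2q_K&&\text{for every non-trivial } K\in X.
\end{aligned}
$$
We call them node, edge and component slacks, and let $J$ be the set of all their indices.
Let
$$
Q=\Bigl\{q\in\R^W\Bigm| s_j(q)\ge0,~\forall j\in J,\quad\sum_{i\in W}\beta_iq_i=2t\Bigr\}.
$$
Only non-trivial components can have weight zero, so $Q$ is bounded.
Let $q^0$ be $0$ on $X$, $2$ on $N(X)$, and $1$ elsewhere.
Its slacks are nonnegative, and $\sum_i\beta_iq^0_i=\rho\,b(X)=2t$.
Thus $q^0\in Q$.

For $q\in\R^W$, let $\hat q\in\R^V$ give each vertex the value of its node.
Since $\rho|K|=\delta_K+|K|-1$, we have
\begin{equation}\label{eq:scale}
\rho\,\hat q(V)=\sum_{i\in W}\beta_iq_i+\sum_{K\in X}(|K|-1)q_K.
\end{equation}
In particular, $\hat q(V)>0$ on $Q$, and $x^q=\hat q/\hat q(V)$ is an imputation for every $q\in Q$.

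\begin{lemma}\label{lem:split}
For every winning coalition $S$, there are nonnegative integers $(\kappa_j)_{j\in J}$ such that
$$
\hat q(S)-\rho\,\hat q(V)=\sum_{j\in J}\kappa_js_j(q),\qquad\forall q\in Q.
$$
\end{lemma}

\begin{proof}
Let $M$ be a matching with $T$ edges in $G[S]$.
For a non-trivial $K\in X$, let $\kappa_{K^*}$ be $(|K|-1)/2$ minus the number of edges of $M$ inside $K$.
Then $M$ has $t+\sum_K\kappa_{K^*}$ outer edges.
Let $\kappa_e=1$ for these edges and $\kappa_e=0$ for the other edges of $H$.
Adding up $\hat q$ over the edges of $M$ gives
$$
\hat q(V(M))=\sum_{K\in X}(|K|-1)q_K+2t+\sum_K\kappa_{K^*}s_{K^*}(q)+\sum_e\kappa_es_e(q).
$$
By \eqref{eq:scale}, the first two terms add up to $\rho\,\hat q(V)$.
Finally, let $\kappa_i$ be the number of vertices of $S\setminus V(M)$ whose node is $i$.
\end{proof}

We can now describe the least core.

\begin{theorem}\label{thm:lc}
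$\epsilon_1=\rho-1$ and $\LC=\{x^q\mid q\in Q\}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:split}, each $x^q$ with $q\in Q$ pays at least $\rho$ to every winning coalition.
Hence all its excesses are at least $\rho-1$.
Conversely, let $x$ be any imputation that pays at least $\rho$ to every winning coalition.
It suffices to show that some winning coalition receives exactly $\rho$, and that $x=x^q$ for some $q\in Q$.

For $0\le k\le\nu$, let $c_k$ be the minimum of $x(V(M))$ over the matchings with $k$ edges.
The symmetric difference of matchings of sizes $k-1$ and $k+1$ contains a path along which we can switch to obtain two matchings of size $k$.
Hence $c_{k-1}+c_{k+1}\ge2c_k$.
With $\mu=c_{T+1}-c_T$, this convexity gives $c_k\ge c_T+\mu(k-T)$ for all $k$.
Therefore every matching $M$ satisfies
$$
\Phi(M):=x(V(M))-\rho-\mu(|M|-T)\ \ge\ c_T-\rho\ \ge\ 0.
$$
By Lemma~\ref{lem:random}(i) and (iv), the expectation of $\Phi(\mathbf M)$ is at most $0$.
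So $c_T=\rho$, and $\Phi$ vanishes on the support of $\mathbf M$.

We now use the base matchings in Lemma~\ref{lem:random}(v).
Comparing two of them whose exposed vertices differ only in $K$ shows that $x$ has a constant value $x_K$ on each $K\in X$.
For any of them, the equation $\Phi=0$ reads
\begin{equation}\label{eq:base}
\sum_{K\in X}(|K|-1)x_K+\mu t=\rho.
\end{equation}
Every outer edge $uw$ can be added to one of them, so $x_u+x_w\ge\mu$.
Deleting an edge inside a non-trivial $K\in X$ gives $2x_K\le\mu$.
If $\mu\le0$, then the left side of \eqref{eq:base} would be nonpositive.
So $\mu>0$, and we can define $q\in\R^W$ by $\hat q=2x/\mu$.
All slacks of $q$ are nonnegative, and $\hat q(V)=2/\mu$.
Multiplying \eqref{eq:base} by $2/\mu$ and comparing with \eqref{eq:scale} gives $\sum_i\beta_iq_i=2t$.
Thus $q\in Q$ and $x=x^q$.
\end{proof}

The weight equation in the definition of $Q$ can be replaced by equations on single slacks.
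A \emph{fractional $\beta$-matching} is a vector $f\ge0$ on the edges of $H$ whose sum $\deg_f(i)$ over the edges at each node $i$ is at most $\beta_i$.
Its \emph{value} is $|f|=\sum_ef_e$.
By Lemma~\ref{lem:random}(i), (ii) and (iv), the probabilities $f^0_e=\Pr[e\in\mathbf M]$ form a fractional $\beta$-matching of value $t$.

\begin{lemma}\label{lem:cs}
The maximum value of a fractional $\beta$-matching is $t$.
If $f$ has this value, then $Q$ consists of the vectors $q$ with nonnegative slacks such that $s_e(q)=0$ whenever $f_e>0$, and $s_i(q)=0$ whenever $\deg_f(i)<\beta_i$.
\end{lemma}

\begin{proof}
Every fractional $\beta$-matching $f$ and every $q\in\R^W$ satisfy
$$
\sum_{i\in W}\beta_iq_i-2|f|=\sum_ef_es_e(q)+\sum_{i\in W}\bigl(\beta_i-\deg_f(i)\bigr)s_i(q).
$$
Taking $q=q^0$ gives $|f|\le t$, and $f^0$ attains this bound.
The second claim follows from the same identity with $|f|=t$.
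\end{proof}

\section{A combinatorial algorithm for the nucleolus}\label{sec:nuc}

This section proves our main result.
Subsection~\ref{sec:reduce} replaces the $2^n$ excesses by the normalized slacks.
Subsection~\ref{sec:fix} removes the normalization, and Subsection~\ref{sec:alg} assembles the algorithm.

\begin{theorem}\label{thm:main}
The nucleolus of the threshold cardinality matching game on any graph with any threshold can be computed with $O(n(n+m)\log n)$ arithmetic operations.
\end{theorem}

\subsection{From coalitions to slacks}\label{sec:reduce}

Lemma~\ref{lem:split} writes the surplus of a winning coalition as a sum of slacks.
We first show that each slack also occurs alone.

\begin{lemma}\label{lem:realize}
For every $j\in J$, there is a winning coalition $S_j$ such that $\hat q(S_j)-\rho\,\hat q(V)=s_j(q)$ for all $q\in Q$.
\end{lemma}

\begin{proof}
The expected size of $\mathbf M$ is $T$, and its support contains a base matching, which has $T-t<T$ edges.
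So the support also contains a matching with at least $T+1$ edges.
By Lemma~\ref{lem:random}(ii), the outer edges of this matching contain a matching $M'$ of $H$ with $t+1\ge2$ edges.
Each $e\in M'$ has $f^0_e>0$, so $s_e$ vanishes on $Q$ by Lemma~\ref{lem:cs}.

For a node $i$, delete one edge of $M'$ so that $i$ is uncovered.
Extend the result to a matching $M$ of $G$ that misses a vertex $u$ whose node is $i$, and let $S_i=V(M)\cup\{u\}$.
For an edge $e$ of $H$, delete two edges of $M'$, including all that meet $e$, and add $e$.
Extend the result to a matching $M$ of $G$, and let $S_e=V(M)$.
For a non-trivial $K\in X$, extend $M'$ itself and delete one edge inside $K$.
Call the result $M$, and let $S_{K^*}=V(M)$.

In each case $M$ has $T$ edges.
Apart from edge slacks of $M'$, which vanish, the decomposition in the proof of Lemma~\ref{lem:split} consists of the single term $s_j$.
\end{proof}

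For $x=x^q\in\LC$ and $j\in J$, put $h_j(x)=s_j(q)/\hat q(V)$.
Regard $x$ as a vector indexed by $W$.
Then $1/\hat q(V)=\sum_i\beta_ix_i/(2t)$, so $h_j$ is a well-defined linear function of $x$.

Several nucleolus algorithms look for a coalition of least excess outside a given linear subspace~\cite{EE26,KT20,P22}.
For flow games, Lu et al.~\cite{LXF26} find one by splitting a flow into pieces of nonnegative cost, one of which must leave the subspace.
The next lemma applies this argument to the slacks and the hyperplane orthogonal to $x-y$.

\begin{lemma}\label{lem:avoid}
Let $x,y\in\LC$ be distinct, and let $J'=\{j\mid h_j(x)\ne h_j(y)\}$.
Then $J'\neq\emptyset$, and every $z\in\LC$ satisfies
$$
\min\{e(z,S)\mid x(S)\ne y(S)\}=\rho-1+\min_{j\in J'}h_j(z).
$$
\end{lemma}

\begin{proof}
We have $h_i(x)=x_i$ for every node $i$, so $J'\ne\emptyset$.
By Lemma~\ref{lem:realize}, $e(\cdot,S_j)=\rho-1+h_j$ on $\LC$.
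Hence $x(S_j)\ne y(S_j)$ for $j\in J'$, and the left side is at most the right side.
Since each $S_j$ is winning, the right side is nonpositive.
So no losing coalition has a smaller excess.

Let $S$ be winning with $x(S)\ne y(S)$.
By Lemma~\ref{lem:split}, $e(\cdot,S)=\rho-1+\sum_j\kappa_jh_j$ on $\LC$, where the $\kappa_j$ are nonnegative integers.
Some $j\in J'$ must have $\kappa_j\ge1$.
All $h_j$ are nonnegative on $\LC$, so $e(z,S)\ge\rho-1+h_j(z)$ for this $j$.
\end{proof}

\begin{theorem}\label{thm:slacks}
The nucleolus is the unique leximin point of $(h_j)_{j\in J}$ on $\LC$.
\end{theorem}

\begin{proof}
Let $y$ be a leximin point of $(h_j)_{j\in J}$ on $\LC$, and suppose that $y\ne\eta$.
Define $J'$ as in Lemma~\ref{lem:avoid} with $x=\eta$.
Lemma~\ref{lem:leximin}, applied to the functions $h_j$, gives $\min_{J'}h_j(y)>\min_{J'}h_j(\eta)$.
Applied to the excess functions and combined with Lemma~\ref{lem:avoid}, it gives the opposite strict inequality.
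\end{proof}

\subsection{Fixing the normalization}\label{sec:fix}

The factor $\hat q(V)$ need not be constant on $Q$, so Lemma~\ref{lem:two-var} does not yet apply.
By \eqref{eq:scale}, this factor depends only on the values $q_K$ of the non-trivial components in $X$.
We show that at the nucleolus these values are as small as the least positive slack allows.

Let $J_0$ be the set of indices $j$ such that $s_j$ vanishes on $Q$, and let $J_1=J\setminus J_0$.
Some node slack is positive at $q^0$, so $J_1\ne\emptyset$.
By Lemma~\ref{lem:cs},
\begin{equation}\label{eq:face}
Q=\{q\mid s_j(q)\ge0,~\forall j\in J_1,\quad s_j(q)=0,~\forall j\in J_0\}.
\end{equation}
Let $\gamma=\max_{q\in Q}\min_{j\in J_1}s_j(q)$, which is positive because $Q$ is convex.
For $\varepsilon>0$, let $Q_\varepsilon=\{q\in Q\mid s_j(q)\ge\varepsilon,~\forall j\in J_1\}$.

Put $\iota_j=1$ for $j\in J_1$ and $\iota_j=0$ for $j\in J_0$.
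Consider the following system in the variables $p_i$, $i\in X\cup N(X)$:
\begin{equation}\label{eq:heights}
\begin{aligned}
p_K&\ge\varepsilon\,\iota_K&&\text{for every node } K\in X,\\
p_K-p_u&\ge\varepsilon&&\text{for every edge } uK\in J_1 \text{ with } K\in X,\\
p_K-p_u&=0&&\text{for every edge } uK\in J_0 \text{ with } K\in X.
\end{aligned}
\end{equation}
Every $q\in Q_\varepsilon$ gives a solution, namely $p_K=q_K$ and $p_u=2-q_u$.
Since $Q_\gamma\ne\emptyset$, scaling shows that the system is solvable for every $\varepsilon>0$.
By Lemma~\ref{lem:random}(iii) and Lemma~\ref{lem:cs}, each $u\in N(X)$ is joined to $X$ by an edge of $J_0$.
Hence all solutions are nonnegative.
The solution set is closed, and it is preserved under componentwise minima, so it has a least element.
Let $p^*$ be the least solution for $\varepsilon=1$.
Then the least solution for general $\varepsilon$ is $\varepsilon p^*$.

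\begin{lemma}\label{lem:lower}
Let $q\in Q_\varepsilon$.
Define $q'$ by $q'_K=\varepsilon p^*_K$ for $K\in X$, $q'_u=2-\varepsilon p^*_u$ for $u\in N(X)$, and $q'_i=q_i$ otherwise.
Then $q'\in Q_\varepsilon$, and $q'_K\le q_K$ for all $K\in X$.
\end{lemma}

\begin{proof}
Since $\varepsilon p^*$ is the least solution, we have $q'_K\le q_K$ on $X$ and $q'_u\ge q_u$ on $N(X)$.
By \eqref{eq:face}, it remains to check that the slacks of $q'$ are zero on $J_0$ and at least $\varepsilon$ on $J_1$.
For the edges between $X$ and $N(X)$, and for the nodes of $X$ that lie in $J_1$, this is part of \eqref{eq:heights}.
For a node $K\in X$ that lies in $J_0$, we have $0\le q'_K\le q_K=0$.

Any other slack that changes is a component slack, the slack of a node in $N(X)$, or the slack of an edge with an end in $N(X)$ and no end in $X$.
None of these decreases.
Each of them is positive at $q^0$, so its index lies in $J_1$.
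\end{proof}

Define
$$
Q^*=\{q\in Q\mid q_K=\gamma p^*_K\text{ for every non-trivial }K\in X\}.
$$

\begin{theorem}\label{thm:fixed}
The set $Q^*$ is non-empty.
If $q^*$ is the leximin point of $(s_j)_{j\in J}$ on $Q^*$, then $\eta=x^{q^*}$.
\end{theorem}

\begin{proof}
Let $\Lambda=\sum_{K\in X}(|K|-1)p^*_K\ge0$.
Take $q\in Q$ with $\varepsilon=\min_{J_1}s_j(q)>0$.
By \eqref{eq:scale} and Lemma~\ref{lem:lower}, we have $\rho\,\hat q(V)\ge2t+\varepsilon\Lambda$.
Equality holds if and only if $q_K=\varepsilon p^*_K$ for every non-trivial $K\in X$.
Consequently,
\begin{equation}\label{eq:second}
\min_{j\in J_1}h_j(x^q)=\frac{\varepsilon}{\hat q(V)}\le\frac{\rho\,\varepsilon}{2t+\varepsilon\Lambda}\le\frac{\rho\,\gamma}{2t+\gamma\Lambda}.
\end{equation}
Since $t>0$, the last inequality is strict unless $\varepsilon=\gamma$.
So equality throughout \eqref{eq:second} forces $q\in Q^*$.
Applying Lemma~\ref{lem:lower} to a point of $Q_\gamma$ yields a point of $Q_\gamma\cap Q^*$, and equality does hold there.

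The functions $h_j$ with $j\in J_0$ vanish on $\LC$.
By Theorem~\ref{thm:slacks} and \eqref{eq:compare}, the nucleolus therefore maximizes $\min_{J_1}h_j$ over $\LC$.
Hence $\eta=x^q$ for some $q\in Q^*$.
On $Q^*$, the factor $\hat q(V)$ is constant.
So the families $(h_j)$ and $(s_j)$ order the points of $Q^*$ in the same way, and $q=q^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first compute $\nu$ and the Gallai--Edmonds decomposition.
If $T=\nu$, then Lemma~\ref{lem:nu} in Appendix~\ref{app:nu} gives the nucleolus.
Otherwise we carry out the five steps below.
Every network that we use has $O(n)$ nodes and $O(n+m)$ arcs, so a maximum flow takes $O(n(n+m))$ operations~\cite{KRT94,O13}.

\emph{Step 1: find $\rho$ and $X$.}
Fix $r\in(0,1)$.
By \eqref{eq:deficiency}, a set that attains $\varphi(r)$ contains no $K$ with $\delta_K(r)<0$, so we discard these components.
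Join a source to each remaining $K$ with capacity $\delta_K(r)$.
Join $K$ to its neighbors in $A$ with infinite capacity, and join each vertex of $A$ to a sink with capacity $r$.
The sets attaining $\varphi(r)$ are the sets of components on the source sides of minimum cuts.
Thus one maximum flow gives $\varphi(r)$ and a largest set attaining it.
By \eqref{eq:t}, $\rho$ is a fraction with denominator $b(X)\le2n$.
Two distinct fractions of this kind differ by at least $1/(4n^2)$.
So bisection on the equation $\varphi(r)=2T$ identifies $\rho$ after $O(\log n)$ maximum flows, and one more gives $X$.

\emph{Step 2: find equations for $Q$.}
Compute a fractional $\beta$-matching of maximum value by one maximum flow in the bipartite double cover of $H$.
By Lemma~\ref{lem:cs}, it describes $Q$ in the form required by Lemma~\ref{lem:two-var}.

\emph{Step 3: find $J_0$ and $\gamma$.}
Use Lemma~\ref{lem:two-var} to compute the leximin point $q^\circ$ of the slacks on $Q$.
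By \eqref{eq:compare}, it satisfies $\min_{J_1}s_j(q^\circ)=\gamma>0$.
Hence $J_0$ indexes the slacks that vanish at $q^\circ$, and $\gamma$ is the least positive slack of $q^\circ$.

\emph{Step 4: find $p^*$.}
The system \eqref{eq:heights} consists of lower bounds and difference constraints.
Its least solution is found by the Bellman--Ford algorithm.

\emph{Step 5: find $q^*$.}
Add the equations $q_K=\gamma p^*_K$ for the non-trivial $K\in X$, and apply Lemma~\ref{lem:two-var} again.
By Theorem~\ref{thm:fixed}, the resulting point $q^*$ gives $\eta=x^{q^*}$.

Step 1 takes $O(n(n+m)\log n)$ operations, and each of the other steps takes $O(n(n+m)+n^2\log n)$.
\end{proof}

For example, let $G$ be the disjoint union of a triangle $K$ and a path on six vertices, and let $T=3$.
Then $\varphi(r)=\min\{9r,2+6r\}$, so $\rho=2/3$, $X=\{K\}$ and $t=2$.
On $Q$, the value $q_K$ ranges over $[0,1]$, and $\hat q(V)=6+3q_K$.
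Step 3 gives $\gamma=1/2$, the values $(1,3,2,2,3,1)/2$ along the path, and $q^\circ_K=2/3$.
Since $p^*_K=1$, Step 5 lowers the last value to $q^*_K=1/2$.
The nucleolus pays $1/15$ to each vertex of the triangle and $(1,3,2,2,3,1)/15$ along the path.
In particular, it differs from $x^{q^\circ}$, so Steps 4 and 5 cannot be omitted.

\section{Conclusion}\label{sec:concl}

We have described the least core of threshold cardinality matching games on all graphs, and we have computed their nucleolus by network algorithms alone.
This settles the conjecture of Fang et al.~\cite{FL16}.

Our proofs use the fact that every edge counts equally toward the threshold.
With weights written in binary, the problem is NP-hard~\cite{ABH10}, and we do not know whether it has a pseudo-polynomial algorithm on general graphs.
It would also be natural to study threshold versions of $b$-matching games, beginning with vertex capacities at most two.

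\newpage
\appendix

\section{The case where $T=\nu$}\label{app:nu}

The first part of the following lemma is the standard description of simple games with veto players.

\begin{lemma}\label{lem:nu}
Let $T=\nu$.
\begin{enumerate}[(i)]
\item If $D\ne V$, then $\LC$ consists of the imputations supported on $V\setminus D$, and $\eta$ is uniform on $V\setminus D$.
\item If $D=V$, then $\LC$ consists of the imputations that are supported on the largest components of $G$ and constant on each of them, and $\eta$ is uniform on the union of these components.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the nucleolus is unique, it is invariant under every permutation of $V$ that preserves $v$.

(i) Every winning coalition contains $V\setminus D$, and $V\setminus\{u\}$ wins for each $u\in D$.
So an imputation has no negative excess if and only if it is supported on $V\setminus D$.
As $e(x,V)=0$, these imputations form the least core.
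Exchanging two players of $V\setminus D$ preserves $v$, which determines $\eta$.

(ii) Here $\K$ is the set of components of $G$.
By Theorem~\ref{thm:ge}, a coalition wins if and only if it omits at most one vertex of each component.
Let $k$ be the size of a largest component.
The least excess at an imputation $x$ is
$$
-\sum_{K\in\K}\max_{u\in K}x_u\ \le\ -\sum_{K\in\K}\frac{x(K)}{|K|}\ \le\ -\frac1k.
$$
Equality holds throughout exactly for the imputations in the statement.
Every permutation of $V$ that maps components onto components preserves $v$.
These permutations act transitively on the union of the largest components, which determines $\eta$.
\end{proof}

\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:two-var}}\label{app:two-var}

\begin{proof}
Let $\mathcal S'$ consist of the members of $\mathcal S$, the members of $\mathcal E$, and the negatives of the members of $\mathcal E$.
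Then $P$ is the set on which all of $\mathcal S'$ is nonnegative.
As $P\ne\emptyset$, any leximin point of $\mathcal S'$ on $\R^W$ lies in $P$.
The added functions vanish on $P$.
So it suffices to show that $\mathcal S'$ has a unique leximin point on $\R^W$ and to compute it.

Create a node $0$ and two nodes $i^+,i^-$ for each $i\in W$.
Let $u\mapsto\bar u$ exchange $i^+$ with $i^-$ and fix $0$.
For $q\in\R^W$, define the potential $\lambda_q$ by $\lambda_q(i^\pm)=\pm q_i$ and $\lambda_q(0)=0$.
Each $s\in\mathcal S'$ can be written as $s(q)=c+\lambda_q(u)-\lambda_q(w)$ with $u\ne w$.
For each such $s$, add the two arcs $(u,w)$ and $(\bar w,\bar u)$ with cost $c$; they may be parallel.
Under $\lambda_q$, both have reduced cost $s(q)$.

We claim that this digraph is strongly connected.
Otherwise, some non-empty proper node set $Z$ has no entering arc.
Let $d$ be its indicator function, and put $r_i=d(i^+)-d(i^-)$.
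For every arc $(u,w)$,
$$
\lambda_r(u)-\lambda_r(w)=\bigl(d(u)-d(w)\bigr)+\bigl(d(\bar w)-d(\bar u)\bigr),
$$
and both terms on the right are nonnegative.
Thus $r$ is a recession direction of the bounded set $P$, so $r=0$.
Both terms then vanish for every arc, and no arc leaves $Z$ either.
This is impossible, because the coordinate functions contribute the arcs $(i^+,0)$ and $(0,i^-)$ for all $i$.

By Theorem~\ref{thm:yto}, we can compute a minimum-balanced potential $\pi$ with $\pi(0)=0$ within the stated bound.
Let $\pi'\ne\pi$ be any other potential with $\pi'(0)=0$, and put $d=\pi'-\pi$.
We show that the reduced costs of $\pi'$ have a smaller profile than those of $\pi$.
Call an arc \emph{changed} if $d$ differs at its ends.
Changed arcs exist by connectivity.
Let $(u,w)$ be one with least $c^\pi(u,w)$, and let $Z$ be the set of nodes at which $d$ is at most $\min\{d(u),d(w)\}$.
All arcs between $Z$ and its complement are changed, and $(u,w)$ is one of them.
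Since $\pi$ is minimum-balanced, some arc $(u',w')$ leaving $Z$ has $c^\pi(u',w')=c^\pi(u,w)$.
For this arc,
$$
c^{\pi'}(u',w')=c^\pi(u,w)+d(u')-d(w')<c^\pi(u,w).
$$
So \eqref{eq:compare}, applied to the changed arcs, proves the assertion.

The potential $u\mapsto-\pi(\bar u)$ has the same profile as $\pi$, so it equals $\pi$.
Hence $\pi=\lambda_q$ for the vector $q$ with $q_i=\pi(i^+)$.
For every $q'\in\R^W$, the reduced costs under $\lambda_{q'}$ list each value $s(q')$, $s\in\mathcal S'$, twice.
Therefore $q$ is the unique leximin point of $\mathcal S'$ on $\R^W$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:random}}\label{app:random}

\begin{proof}
By \eqref{eq:deficiency}, $X$ is a largest maximizer of $\sum_{K\in Y}\delta_K-\rho|N(Y)|$ over $Y\subseteq\K$.
Comparing $X$ with its subsets and supersets gives
\begin{align}
\sum_{K\in Y}\delta_K&\ge\rho\,|N(X)\setminus N(X\setminus Y)|&&\text{for }Y\subseteq X,\label{eq:hall1}\\
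\sum_{K\in Y}\delta_K&<\rho\,|N(Y)\setminus N(X)|&&\text{for }\emptyset\ne Y\subseteq\K\setminus X.\label{eq:hall2}
\end{align}
In particular, $\delta_K\ge0$ for $K\in X$.

Consider the bipartite multigraph on $A$ and $\K$ formed by the edges of $G$ between $A$ and $D$.
We construct a fractional matching $g$ in it that saturates $A$, and we write $g_K$ for its degree at $K$.

First consider $N(X)$ and $X$.
Let $B\subseteq N(X)$, and let $Y$ consist of the members of $X$ adjacent to $B$.
Then $B\subseteq N(X)\setminus N(X\setminus Y)$, so \eqref{eq:hall1} gives $\sum_{K\in Y}\delta_K/\rho\ge|B|$.
By the fractional form of Hall's theorem, $N(X)$ can be saturated using only edges to $X$, with $g_K\le\delta_K/\rho\le1$ for all $K\in X$.

Next consider $A'=A\setminus N(X)$ and $\K\setminus X$.
Set $l_K=1=\delta_K/\rho$ for trivial $K$, and $l_K=\max\{0,\delta_K/\rho+\xi\}$ for non-trivial $K$.
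For small enough $\xi>0$, we have $l_K\le1$ for all $K$.
Moreover, \eqref{eq:hall2} applied to the members of $Y$ with $l_K>0$ gives $\sum_{K\in Y}l_K\le|N(Y)\cap A'|$ for all $Y\subseteq\K\setminus X$.
So some fractional matching between $A'$ and $\K\setminus X$ has degree $l_K$ at each $K$.
Augmenting it to a maximum fractional matching decreases no degree.
The result saturates $A'$, because the matching in Theorem~\ref{thm:ge} joins $A'$ to components outside $X$.
This completes the construction of $g$.

Put $\ell_K=\rho g_K\le\rho$.
We have arranged that
\begin{itemize}
\item $\ell_K\le\delta_K$ for $K\in X$;
\item $\ell_K=\rho$ for trivial $K\notin X$;
\item $\ell_K>\delta_K$ for non-trivial $K\notin X$.
\end{itemize}
The bipartite matching polytope is integral.
Hence $g$ is the mean of a random matching $\mathbf M_A$ that joins all of $A$ to distinct components.

We now generate $\mathbf M$ in two rounds.
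With probability $1-\rho$, the first round does nothing.
With probability $\rho$, it takes $\mathbf M_A$, a perfect matching of $G[C]$, and a perfect matching of the rest of each component hit by $\mathbf M_A$.
Thus $K$ is hit with probability $\ell_K$, and then all its vertices are covered.

The second round treats each component $K$ that was not hit, independently of the others.
With probability $\sigma_K$, it chooses $u\in K$ uniformly at random and adds a perfect matching of $G[K\setminus\{u\}]$.
We take $\sigma_K=1$ for $K\in X$, $\sigma_K=0$ for trivial $K\notin X$, and
$$
\sigma_K=\frac{(\rho-\ell_K)|K|}{(1-\ell_K)(|K|-1)}
$$
for non-trivial $K\notin X$.
In the last case, $0\le\sigma_K<1$ because $\delta_K<\ell_K\le\rho$.

Properties (ii) and (iii) hold by construction.
Each vertex of $A\cup C$ is covered with probability $\rho$.
Each vertex of $K\in\K$ is covered with probability $\ell_K+(1-\ell_K)\sigma_K(1-1/|K|)$.
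For $K\notin X$, this equals $\rho$.
For $K\in X$, it equals $1-(1-\ell_K)/|K|$, which is at most $\rho$ because $\ell_K\le\delta_K$.
This proves (i).
Since $\sum_{K\in X}\ell_K=\rho|N(X)|$, the expected number of covered vertices is
$$
\rho\,(n-|V(X)|)+\sum_{K\in X}(|K|-1+\ell_K)=a(X)+\rho\,b(X)=2T,
$$
which proves (iv).
Finally, with positive probability the first round does nothing, the second round adds nothing outside $V(X)$, and it exposes any prescribed vertices in the members of $X$.
This proves (v).
\end{proof}

\end{document}
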